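\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\epsbar}{\overline{\varepsilon}}
\newcommand{\ex}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem*{thmn}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

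\begin{document}

\title[Regular weights of mod $p$ Hilbert modular forms]{Regular weights of
mod $p$ Hilbert modular forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gee's theorem on the regular weights of mod $p$
Hilbert modular forms. Each weight is tested against one tame type, and the
resulting inequality between real numbers replaces the combinatorics of the
original proof, in the reducible and irreducible cases at once.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Serre's conjecture predicts the weight of a modular form giving rise to a mod
$p$ representation of $G_\Q$ from the restriction of that representation to a
decomposition group at $p$. Buzzard, Diamond and Jarvis \cite{bdj} extended
the prediction to representations
$$\rhobar:G_F\to\GL_2(\Fpbar),$$
where $F$ is a totally real field in which $p$ is unramified. They attach to
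$\rhobar$ a set of irreducible representations of $\GL_2(\bigO_F/p)$, called
weights. Write $W(\rhobar)$ for the set of regular weights that they predict.
Our purpose is to reprove the main theorem of \cite{gee}, whose terminology is
recalled in section \ref{defs}.

\begin{thmn}[Gee]
Let $p\ge5$, let $\rhobar$ be modular with $\rhobar|_{G_{F(\zeta_p)}}$
irreducible, and let $\sigma$ be a regular weight.
\begin{enumerate}
\item If $\rhobar$ is modular of weight $\sigma$, then $\sigma\in W(\rhobar)$.
\item Let $\sigma\in W(\rhobar)$ be partially ordinary of type $I$. If $I$ is
empty, or if $\rhobar$ has a partially ordinary modular lift of type $I$, then
$\rhobar$ is modular of weight $\sigma$.
\end{enumerate}
\end{thmn}

There are two existing approaches. The proof in \cite{gee} combines the
existence of modular lifts of prescribed type with a long local analysis. That
analysis compares base $p$ digits, separately for reducible and irreducible
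representations, and matches two families of extensions by constructing an
auxiliary Breuil module with monodromy. The later approach treats all weights.
It first proves the conjecture for unitary groups, using automorphy lifting
for potentially diagonalisable representations and a study of the reductions
of crystalline representations \cite{blgg,gls14,gls15}. The result is then
carried over to quaternion algebras, through the Breuil--M\'ezard conjecture
\cite{gk} or by the method of \cite{newton}. (For $p=5$, Theorem B of
\cite{gk} excludes a case which the theorem above allows.)

We keep the global strategy of \cite{gee} and replace all of its local
analysis. The idea is as follows. Fix a place above $p$ and a weight which is
a twist of $\otimes_i\Sym^{b_i-1}$. Relative to this weight, the action of
tame inertia on $\rhobar$ is described by real numbers $x_i\in[0,1]$, and a
tame type by real numbers $y_i\in[0,1]$. A potentially Barsotti--Tate lift of
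that type can exist only if $|x_i-y_i|\le1/(p-1)$. Among the types containing
the weight, there is one for which each $y_{i-1}$ lies on the other side of
$b_i/p$ from $x_{i-1}$. This one type shows that a modular weight satisfies
$$|px_{i-1}-b_i|\le y_i+\frac1{p-1}.$$
Both combinatorial statements that we need follow from this inequality in a few
lines (Propositions \ref{test} and \ref{isolate}). What remains is to compare
two spaces of extension classes. We do this by checking that one entry of a
triangular Frobenius matrix has no pole, and counting dimensions.

The one deep global result that we quote, beyond the basic properties of
Galois representations attached to Hilbert modular forms, is the lifting
theorem of \cite{geelifts}, which \cite{gee} also quotes. Locally we quote the
reduction mod $p$ of the representations of $\GL_2(\F_q)$, the existence of
Breuil--Kisin and Fontaine--Laffaille modules, and the Bloch--Kato dimension
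formula. None of these statements involves $W(\rhobar)$. We use no result
proved in \cite{gee} or in the papers of the second approach.

Several ideas are borrowed. The type which isolates a weight is Gee's, and the
elimination of weights by types is due to Gee and Schein \cite{gee,schein}.
Lemma \ref{raynaud} is a form of Raynaud's theorem \cite{raynaud} with descent
data (cf.\ \cite{savitt}), and the genes of Caruso, David and M\'ezard
\cite{cdm} are a related way of recording the relative position of a
representation and a type. \'Etale $\varphi$-modules are used to compare
potentially Barsotti--Tate and crystalline representations in
\cite{breuil14,egs,irregular}. The dimension count in section \ref{ext}, and
the description of the kernel of restriction used there, follow
\cite{gls14,gls15}. What we believe to be new is the choice of the test type
and the use of the inequality above.

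Section \ref{defs} contains the definitions and the global input. Section
\ref{inertia} treats the action of tame inertia, and section \ref{ext} treats
extension classes and constructs local lifts. The theorem is deduced in
section \ref{global}.

\section{Definitions}\label{defs}
\subsection{Characters, weights and types}
Throughout, $p\ge5$ and
$$h=1/(p-1).$$
Sequences are indexed by $\Z$, are periodic, and are added and multiplied term
by term. For a real sequence $m$ we put $m^+_i=m_{i+1}$ and
$$\ex{m}_i=\sum_{j\ge1}m_{i+j}p^{-j}.$$
Thus $\ex{m}$ is the unique periodic solution of
$p\ex{m}_{i-1}-\ex{m}_i=m_i$, and $\ex{1}=h$.

Let $K/\Q_p$ be unramified of degree $d$, with residue field $k$ of
cardinality $q$, and let $K'/K$ be the unramified quadratic extension. Fix
isomorphisms $\kappa_i:\overline{k}\to\Fpbar$ with $\kappa_{i+1}^p=\kappa_i$.
They label the embeddings of $K$ by $\Z/d\Z$ and those of $K'$ by $\Z/2d\Z$.
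For each $i$, a character $\psi:I_K\to\Fpbar^\times$ has the form
$g\mapsto\kappa_i(g(p^x)/p^x)$ for a unique $x\in\Z_{(p)}/\Z\subset\R/\Z$. We
denote this $x$ by $\psi[i]$. Then $\psi[i]=p\psi[i-1]$, and so
$\psi^q[i]=\psi[i+d]$.

For an integer sequence $m$, define the character $\omega^m$ by
$\omega^m[i]=\ex{m}_i$. In the usual notation it is the product
$\prod\omega_{\kappa_i}^{m_i}$ of fundamental characters, taken over one
period. We have $\omega^{pm}=\omega^{m^+}$, and $\omega^1=\epsbar|_{I_K}$,
where $\varepsilon$ is the cyclotomic character. We give $\varepsilon$ the
Hodge--Tate weight $1$. If $m$ has period $d$, any character of $G_K$
extending $\omega^m$ has a crystalline lift with Hodge--Tate weights $m$.

The \emph{weights} of $\GL_2(k)$ are the representations
$$\sigma_{a,b}=\bigotimes_{i\in\Z/d\Z}
\bigl({\det}^{a_i}\Sym^{b_i-1}k^2\bigr)\otimes_{k,\kappa_i}\Fpbar,
\qquad 1\le b_i\le p.$$
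Such a weight depends only on $b$ and $\omega^a$. It is \emph{regular} if all
$b_i$ lie in $[2,p-2]$, and \emph{weakly regular} if they all lie in
$[1,p-1]$.

Following \cite{cegs}, we call a sequence $\delta$ of zeros and ones a
\emph{profile} if either $\delta_{i+d}=\delta_i$ for all $i$ (a \emph{split}
profile) or $\delta_{i+d}=1-\delta_i$ for all $i$. Profiles are the
characteristic functions of the sets $J$ of \cite{gee}. To a profile we always
attach the signs
$$s_i=2\delta_i-1,\qquad \gamma_i=s_is_{i+1}.$$
Every sequence of signs $\gamma$ of period $d$ arises from a profile, since a
solution $s$ of the second equation has $s_is_{i+d}$ constant.

Let $\rbar:G_K\to\GL_2(\Fpbar)$ be continuous. If $\rbar$ is reducible, we
write it as
$\bigl(\begin{smallmatrix}\psi_1&*\\0&\psi_2\end{smallmatrix}\bigr)$.
Otherwise we write $\rbar|_{G_{K'}}=\psi_1\oplus\psi_2$, so that
$\rbar=\Ind_{G_{K'}}^{G_K}\psi_1$. On $I_K$ we have $\psi_1^q=\psi_1$ in the
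first case and $\psi_1^q=\psi_2$ in the second.

\begin{defn}\label{defW}
A regular weight $\sigma=\sigma_{a,b}$ is \emph{compatible} with $\rbar$ via a
profile $\delta$, split if and only if $\rbar$ is reducible, if
$$\psi_1|_{I_K}=\omega^{a+\delta b},\qquad
\psi_2|_{I_K}=\omega^{a+(1-\delta)b}.$$
For irreducible $\rbar$, the set $W(\rbar)$ consists of the compatible regular
weights. For reducible $\rbar$ one also requires a crystalline lift
$\bigl(\begin{smallmatrix}\widetilde\psi_1&*\\0&\widetilde\psi_2
\end{smallmatrix}\bigr)$ of $\rbar$, where $\widetilde\psi_1$,
$\widetilde\psi_2$ are fixed crystalline lifts of $\psi_1$, $\psi_2$ with
Hodge--Tate weights $a+\delta b$, $a+(1-\delta)b$. We call $\sigma$
\emph{ordinary} if $\delta$ is constant.
\end{defn}

The profile is determined by $\psi_1$, because $0\le\ex{\delta b}_i<1$. In
\cite{gee} particular choices of $a$ and of the $\widetilde\psi_j$ are made;
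our arguments apply to any choice.

A (tame) \emph{type} is a sum $\tau=\theta_1\oplus\theta_2$ of characters
$I_K\to\Fpbar^\times$ with $\{\theta_1^q,\theta_2^q\}=\{\theta_1,\theta_2\}$.
We identify it with its Teichm\"uller lift. A lift of $\rbar$ has \emph{type
$\tau$} if it is potentially crystalline with Hodge--Tate weights $\{0,1\}$ at
every embedding, hence potentially Barsotti--Tate, and inertia acts through
$\tau$ on its covariant Weil--Deligne representation. Its determinant on $I_K$
is then $\varepsilon\det\tau$.

Normalise class field theory so that uniformisers correspond to geometric
Frobenius elements, and let $V(\tau)$ be the representation of $\GL_2(k)$ in
characteristic zero attached to $\tau$. It is $\theta_1\circ\det$ if $\tau$ is
scalar. Otherwise it is the principal series $I(\theta_1,\theta_2)$ if
$\theta_1^q=\theta_1$, and the cuspidal representation $\Theta(\theta_1)$ if
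$\theta_1^q=\theta_2$. Let $\JH(\tau)$ be the set of Jordan--H\"older factors
of its reduction. For a weight $\sigma=\sigma_{a,b}$ and a profile $\delta$,
put
$$\tau(\sigma,\delta)=\omega^{a+\delta(b-p)}\oplus\omega^{a+(1-\delta)(b-p)}.$$

\begin{lemma}[Diamond]\label{jh}
If $\sigma\in\JH(\tau)$, then $\tau=\tau(\sigma,\delta)$ for some $\delta$. If
$\sigma$ is weakly regular, then $\sigma\in\JH(\tau(\sigma,\delta))$ for every
$\delta$.
\end{lemma}
\begin{proof}
Let $\tau$ be non-scalar, and write $\theta_1/\theta_2=\omega^n$ with
$0\le n_i\le p-1$. By Propositions 1.1 and 1.3 of \cite{diamond} (see also
\cite[Appendix A]{cegs}), $\JH(\tau)$ consists of the weights $\sigma_{a,b}$
for which
$$n+\delta^+=\delta b+(1-\delta)(p-b),\qquad
\omega^a=\theta_2\,\omega^{(1-\delta)(p-b)}$$
for some profile $\delta$, split if and only if $\theta_1^q=\theta_1$. These
equations imply $\tau=\tau(\sigma,\delta)$. For scalar $\tau$, take
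$\delta=1$. Conversely, given a weakly regular $\sigma$ and any $\delta$, the
first equation defines a sequence $n$ in $[0,p-1]$. This proves the second
claim unless $n$ is identically $0$ or $p-1$. In that case $\delta$ is
constant, $b=1$ and $\tau(\sigma,\delta)=\omega^a\oplus\omega^a$, and the
claim is clear.
\end{proof}

\subsection{Modular forms}
Let $F$ and $\rhobar$ satisfy the hypotheses of the main theorem. A global
weight is a product $\sigma=\otimes_{v|p}\sigma_v$ of weights of the groups
$\GL_2(k_v)$. It is (weakly) regular if each $\sigma_v$ is, and it lies in
$W(\rhobar)$ if each $\sigma_v$ lies in $W(\rhobar|_{G_{F_v}})$. It is then
\emph{partially ordinary of type $I$}, where $I$ is the set of $v$ with
$\sigma_v$ ordinary. A \emph{partially ordinary modular lift of type $I$} is a
potentially Barsotti--Tate modular lift whose potentially ordinary places
above $p$ form the set $I$.

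We use the same spaces of modular forms as \cite{gee}. Let $D/F$ be a totally
definite quaternion algebra split above $p$, and let $\mathbb{A}$ be the
finite adeles of $F$. Let $U=\prod U_w\subset(D\otimes\mathbb{A})^\times$ be
compact open, maximal above $p$ and where $D$ ramifies, and so small that
$U\mathbb{A}^\times\cap g^{-1}D^\times g=F^\times$ for all $g$. For a
representation $\sigma$ of $\prod_{v|p}U_v$, let $S_{\sigma,\eta}(U)$ be the
space of functions $f:D^\times\backslash(D\otimes\mathbb{A})^\times\to\sigma$
with central character $\eta$ such that $f(gu)=u_p^{-1}f(g)$ for $u\in U$.
Then $\rhobar$ is \emph{modular of weight $\sigma$} if, for some $D$, $U$ and
$\eta$, this space contains an eigenform whose $T_w$-eigenvalue is the trace
of $\rhobar$ on an arithmetic Frobenius at $w$, for almost all $w$.

\begin{thm}\label{lifting}
For each $v|p$ let $\tau_v$ be a type, and let $\mathcal{J}$ be the set of
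weights $\otimes\sigma_v$ with $\sigma_v\in\JH(\tau_v)$.
\begin{enumerate}
\item If $\rhobar$ is modular of some weight in $\mathcal{J}$, then each
$\rhobar|_{G_{F_v}}$ has a lift of type $\tau_v$.
\item Suppose that each $\rhobar|_{G_{F_v}}$ has a lift $r_v$ of type
$\tau_v$, and let $I$ be the set of $v$ with $r_v$ potentially ordinary. If
$I$ is empty, or if $\rhobar$ has a partially ordinary modular lift of type
$I$, then $\rhobar$ is modular of some weight in $\mathcal{J}$.
\end{enumerate}
\end{thm}
\begin{proof}
This is a standard reformulation of the lifting theorem. The functor
$\sigma\mapsto S_{\sigma,\eta}(U)$ is exact, and a mod $p$ central character
has a Teichm\"uller lift. So $\rhobar$ is modular of some weight in
$\mathcal{J}$ if and only if it comes from an eigenform in some
$S_{\otimes V(\tau_v),\eta}(U)$. By the Jacquet--Langlands correspondence,
local-global compatibility at $p$ \cite{kis08} and Henniart's appendix to
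\cite{bm}, this is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] $\rhobar$ has a lift of type $\tau_v$ at each $v|p$, coming from
a Hilbert eigenform of parallel weight two which, if $[F:\Q]$ is odd, is an
unramified twist of Steinberg at some place prime to $p$.
\end{itemize}
This proves (1).

For (2) we use Corollary 3.1.7 of \cite{geelifts}, which rests on
\cite{kis09,gee06} and the method of Khare and Wintenberger. Fix a lift of
$\det\rhobar$ which is $\varepsilon$ times a character of finite order, and a
finite set of places containing those above $p$ and those of ramification. At
each of them choose an irreducible component of the ring of lifts with this
determinant and some fixed inertial type, potentially Barsotti--Tate above
$p$. On a component above $p$, either all points or none are potentially
ordinary. The corollary provides a modular lift lying on all the chosen
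components, provided that $\rhobar$ comes from a form of parallel weight two
which is not special above $p$ and is potentially ordinary wherever the chosen
component is. (Its extra hypothesis for $p=5$ holds, as $[F(\zeta_5):F]=4$.)

Take the determinant to be $\varepsilon$ times a Teichm\"uller character. As
$p$ is odd, an unramified twist of $r_v$ has this determinant, and we choose a
component through it. At the other ramified places we choose components
through a twist of any modular lift. We add a place $w$ which splits
completely in the field cut out by $\rhobar$ and $\epsbar$, and there we
choose the component of extensions of $1$ by $\varepsilon$
\cite[\S2.6]{kis09}. Local components of cusp forms are generic, so the
resulting form is an unramified twist of Steinberg at $w$, and $(*)$ holds.

It remains to check the proviso. For $I\ne\emptyset$ it is our hypothesis. For
$I=\emptyset$ it always holds. Indeed $\rhobar$ occurs in the cohomology of a
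Shimura curve in some weight \cite[\S2]{bdj}. Every weight occurs in a mod $p$
principal series, and hence in the reduction of a wildly ramified principal
series type. The argument of the first paragraph, applied to that curve, then
gives a form of parallel weight two which is principal series above $p$.
\end{proof}

\section{Local analysis -- tame inertia}\label{inertia}
In this section and the next, $E/\Q_p$ is a finite extension with integers
$\bigO$ and residue field $\F$, large enough for the representations under
discussion.

\subsection{Breuil--Kisin modules}\label{bk}
Let $\pi$ be either $-p$ or $-p(1+p)$. Let $K_\infty$ be obtained from $K$ by
adjoining a compatible system of $p$-power roots of $\pi$, and let $k((u))$ be
its field of norms. Fontaine's functor
$M(X)=\Hom_{G_{K_\infty}}(X,k((u))^{\mathrm{sep}})$ is an exact
anti-equivalence from $\F$-representations of $G_{K_\infty}$ to \'etale
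$\varphi$-modules over $k((u))\otimes_{\F_p}\F$. Such a module is a sum of
$\F((u))$-vector spaces $M_i$, $i\in\Z/d\Z$, where $k$ acts on $M_i$ through
$\kappa_i$, and $\varphi:M_{i-1}\to M_i$ is semilinear for $u\mapsto u^p$.

If $\psi$ is a character of $G_K$ extending $\omega^m$, with $m$ of period
$d$, then $M(\psi)$ has a basis with
$\varphi(e_{i-1})\in\F^\times u^{m_i}e_i$. It is unique up to constants, and
over $\overline{k}$ it is given by $e_i=u^{\ex{m}_i}$. So if $\rbar$ is
reducible, with $\psi_1|_{I_K}=\omega^m$ and $\psi_2|_{I_K}=\omega^n$, then
$M(\rbar)$ has a basis with
\begin{equation}\label{tri}
\varphi(e_{i-1})=\lambda_iu^{n_i}e_i,\qquad
\varphi(f_{i-1})=\mu_iu^{m_i}(f_i+z_ie_i),
\end{equation}
where $\lambda_i,\mu_i\in\F^\times$ and $z_i\in\F((u))$. We keep fixed the
$e_i$ and the images $\overline{f}_i$ of the $f_i$ in $M(\psi_1)$. We
normalise valuations by $\val u=1$.

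Put $t=u^{1/(q-1)}$. The group $I_K$ acts on $M_i\otimes_{\F((u))}\F((t))$
through $\Gal(k((t))/k((u)))$. It acts on $u^\alpha M_i$ by the character
$\theta$ with $\theta[i]=\alpha$.

\begin{thm}[Kisin]\label{kisin}
Suppose that $\rbar$ has a lift of type $\theta_1\oplus\theta_2$, where
$\theta_j^q=\theta_j$. Then there are $I_K$-stable $\F[[t]]$-lattices
$\gM_i\subset M(\rbar)_i\otimes\F((t))$ with
$$u\gM_i\subset\F[[t]]\,\varphi(\gM_{i-1})\subset\gM_i,\qquad
\gM_i/t\gM_i\cong\theta_1^{-1}\oplus\theta_2^{-1}.$$
\end{thm}

This is the reduction of the contravariant Breuil--Kisin module \cite{kis06}
of the lift over $K(\pi^{1/(q-1)})$, with its descent data; see also
\cite[\S2]{kis08} and \cite{cl}.

\begin{lemma}\label{lattice}
In the situation of Theorem \ref{kisin}, let $\rbar$ be reducible. There are
sequences $\nu$, $\nu'$ with values in $[0,1]$ such that, for all $i$,
$$\{\psi_1[i]-\ex{\nu}_i,\ \psi_2[i]-\ex{\nu'}_i\}
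=\{\theta_1[i],\theta_2[i]\},$$
and such that, for a suitable choice of the $f_i$ in \eqref{tri},
$$\val z_i\ge\ex{m-n-\nu+\nu'}_i-\nu_i.$$
\end{lemma}
\begin{proof}
Let $u^{\beta_i}e_i$ generate $\gM_i\cap\F((t))e_i$, and let
$u^{\alpha_i}\overline{f}_i$ generate the quotient. Since $I_K$ acts through a
group of order prime to $p$, the second generator lifts to an eigenvector in
$\gM_i$. This has the form $u^{\alpha_i}f_i$ with $f_i$ invariant, that is,
with $f_i\in M(\rbar)_i$. In the bases $u^{\beta_i}e_i$, $u^{\alpha_i}f_i$ the
matrix of $\varphi:\gM_{i-1}\to\gM_i$ is
$$\begin{pmatrix}\lambda_iu^{\nu'_i}&\mu_iu^{\nu_i+\alpha_i-\beta_i}z_i\\
0&\mu_iu^{\nu_i}\end{pmatrix},\qquad
\begin{aligned}\nu_i&=m_i+p\alpha_{i-1}-\alpha_i,\\
\nu'_i&=n_i+p\beta_{i-1}-\beta_i.\end{aligned}$$
Both this matrix and $u$ times its inverse are integral. Hence
$\nu_i,\nu'_i\in[0,1]$ and $\val z_i\ge\beta_i-\alpha_i-\nu_i$. The action on
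$\gM_i/t\gM_i$ gives $\{-\alpha_i,-\beta_i\}=\{\theta_1[i],\theta_2[i]\}$ in
$\R/\Z$. Now substitute $\alpha=\ex{\nu-m}$ and $\beta=\ex{\nu'-n}$.
\end{proof}

\subsection{Weights and types}
Now let $\rbar$ be arbitrary. Fix a weight $\sigma=\sigma_{a,b}$ and put
$c=\ex{a+b/2}$. Suppose that $\det\rbar|_{I_K}=\omega^{2a+b}$, and let
$\tau=\theta_1\oplus\theta_2$ be a type with $\det\tau=\omega^{2a+b-1}$. Every
$\tau(\sigma,\delta)$ has this determinant, and the condition on $\rbar$ holds
if $\rbar$ has a lift of such a type. Writing $\|\cdot\|$ for the distance to
the nearest integer, we define the \emph{coordinates} of $\rbar$ and $\tau$
relative to $\sigma$ to be
$$x_i=2\,\|\psi_1[i]-c_i\|,\qquad y_i=2\,\|\theta_1[i]-c_i+h/2\|.$$
By the conditions on determinants, replacing $\psi_1$ by $\psi_2$, or
$\theta_1$ by $\theta_2$, only changes the sign of the element of $\R/\Z$
inside the norm. So $x$ and $y$ do not depend on the order of the characters,
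and they have period $d$. They take values in $[0,1]$.

\begin{lemma}\label{raynaud}
If $\rbar$ has a lift of type $\tau$, then $|x_i-y_i|\le h$ for all $i$.
\end{lemma}
\begin{proof}
Lemma \ref{lattice} applies over $K'$, which has the same inertia group as
$K$. So for each $i$ there is a $j$ with $\psi_1[i]-\theta_j[i]\in[0,h]+\Z$,
that is, with $\|\psi_1[i]-\theta_j[i]-h/2\|\le h/2$. Apply the triangle
inequality.
\end{proof}

To compute coordinates we use the following remark.

\begin{lemma}\label{series}
Let $s$ be a sequence of signs, $\gamma_i=s_is_{i+1}$, and let $n$ be a
sequence of integers in $[1,p-1]$. Then $w_i=s_{i+1}\ex{sn}_i$ satisfies
$pw_{i-1}=n_i+\gamma_iw_i$. We have $0<w_i<1$ for all $i$, unless $n=p-1$ and
$s$ is constant, when $w=1$. If $n$ takes values in $[2,p-2]$, then
$h\le w_i\le1-h$.
\end{lemma}
\begin{proof}
The recursion is immediate. As $|w_i|\le h\max n\le1$, it shows that
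$w_{i-1}\ge0$, and that $w_{i-1}\in\{0,1\}$ forces $w_i=1$. In that case $w=1$
by periodicity, so $n=p-1$ and $\gamma=1$. Under the last hypothesis
$w_i\le1-h$, and so $w_{i-1}\ge(1+h)/p=h$.
\end{proof}

If $\sigma$ is regular and compatible with $\rbar$ via $\delta$, then
$\psi_1[i]-c_i=\frac12\ex{sb}_i$. Hence
\begin{equation}\label{xrec}
\ex{sb}_i=s_{i+1}x_i,\qquad px_{i-1}=b_i+\gamma_ix_i,\qquad h\le x_i\le1-h.
\end{equation}
If $\sigma$ is any weight and $\tau=\tau(\sigma,\delta)$, then
\begin{equation}\label{yform}
\theta_1[i]-c_i+\tfrac h2=\tfrac12-\tfrac12\ex{s(p-b)}_i\ \text{ in }\R/\Z,
\qquad\text{so}\qquad 1-y_i=|\ex{s(p-b)}_i|.
\end{equation}
When $\sigma$ is weakly regular, Lemma \ref{series} with $n=p-b$ gives
\begin{equation}\label{yrec}
\ex{s(p-b)}_i=s_{i+1}(1-y_i),\qquad py_{i-1}=b_i-\gamma_i(1-y_i),\qquad y_i<1.
\end{equation}
When $\sigma$ is regular, it also gives $h\le y_i\le1-h$.

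\begin{defn}
A weakly regular weight $\sigma$ is \emph{admissible} for $\rbar$ if $\rbar$
has a lift of type $\tau(\sigma,\delta)$ for every profile $\delta$.
\end{defn}

\begin{prop}\label{test}
If $\sigma$ is admissible for $\rbar$, then $|px_{i-1}-b_i|<1+h$ for all $i$.
If $\sigma$ is also regular, then it is compatible with $\rbar$.
\end{prop}
\begin{proof}
Choose $\delta$ so that $\gamma_i=1$ exactly when $px_{i-1}\ge b_i$, and let
$y$ be the coordinates of $\tau(\sigma,\delta)$. By \eqref{yrec}, $b_i$ lies
between $px_{i-1}$ and $py_{i-1}$, at distance $1-y_i$ from the latter. Lemma
\ref{raynaud} gives $|px_{i-1}-b_i|+1-y_i\le ph=1+h$, or
\begin{equation}\label{key}
|px_{i-1}-b_i|\le y_i+h.
\end{equation}
As $y_i<1$, this proves the first claim.

Now let $\sigma$ be regular. Write $\psi_1[i]=c_i+\xi_i/2$ with $\xi_i$ real
and $|\xi_i|=x_i$. The relation $\psi_1[i]=p\psi_1[i-1]$ becomes
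\begin{equation}\label{parity}
p\xi_{i-1}-\xi_i\equiv b_i\pmod 2.
\end{equation}
Thus $|px_{i-1}-b_i|$ is either equal to $x_i$ or at least $2-x_i$. In the
second case \eqref{key} gives $x_i+y_i\ge2-h$, so $\min(x_i,y_i)\ge1-h$ by
Lemma \ref{raynaud}. This is impossible, because
$\min(x_i,y_i)\le b_{i+1}/p\le1-2/p$.

So $|px_{i-1}-b_i|=x_i$ for all $i$, and by regularity $0<x_i<1$. In
particular the $\xi_i$ are uniquely determined, and $\xi_{i+d}$ is $\xi_i$ or
$-\xi_i$ according as $\rbar$ is reducible or not. Let $\delta'$ be the
profile for which $s'_i$ is the sign of $\xi_{i-1}$. Then
$p\xi_{i-1}-s'_ib_i=\pm\xi_i$, and \eqref{parity} forces the plus sign, since
$\xi_i\notin\Z$. Hence $\xi=\ex{s'b}$, which says that
$\psi_1|_{I_K}=\omega^{a+\delta'b}$. The determinant gives the formula for
$\psi_2$.
\end{proof}

\begin{prop}\label{isolate}
Let $\sigma$ be regular and compatible with $\rbar$ via $\delta$, and let
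$\sigma'\in\JH(\tau(\sigma,\delta))$. Then $\sigma'$ is weakly regular. If it
is admissible for $\rbar$, then $\sigma'\cong\sigma$.
\end{prop}
\begin{proof}
By Lemma \ref{jh}, $\tau=\tau(\sigma,\delta)$ equals $\tau(\sigma',\delta')$
for some $\delta'$. Let $a'$, $b'$, $c'$ belong to $\sigma'$, and let $x'$,
$y'$ be the coordinates of $\rbar$ and $\tau$ relative to $\sigma'$. Comparing
determinants, we see that $\ell_i=2(c'_i-c_i)$ is an integer. So
$(x'_i,y'_i)$ is $(x_i,y_i)$ if $\ell_i$ is even, and $(1-x_i,1-y_i)$ if
$\ell_i$ is odd. In either case $1-y'_i\ge h$. If $b'_i$ were $p$, then
\eqref{yform} would give $1-y'_{i-1}\le1/p<h$. Hence $\sigma'$ is weakly
regular.

Suppose that $\sigma'$ is admissible. Put $n_i=b'_i$ if $\ell_{i-1}$ is even,
and $n_i=p-b'_i$ if it is odd. Applying \eqref{yrec} and Proposition
\ref{test} to $\sigma'$, we obtain
$$|py_{i-1}-n_i|=1-y'_i\le1,\qquad |px_{i-1}-n_i|<1+h.$$
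By \eqref{xrec} and \eqref{yrec} for $\sigma$, the integer
$j=\gamma_i(n_i-b_i)$ therefore satisfies $|j+1-y_i|\le1$ and $|x_i-j|<1+h$.
Thus
$$-1\le x_i-1-h<j\le y_i<1,$$
so $n_i=b_i$ for all $i$. It follows that
$b'_i-b_i\equiv\ell_{i-1}\pmod2$. On the other hand
$p\ell_{i-1}-\ell_i=2(a'_i-a_i)+b'_i-b_i$, so every $\ell_i$ is even. Hence
$b'=n=b$, and $\ex{a'-a}=\ell/2$ is integral, so that $\omega^{a'}=\omega^a$.
\end{proof}

\section{Local analysis -- extensions and lifts}\label{ext}
Throughout this section $\sigma=\sigma_{a,b}$ is regular and compatible with
$\rbar$ via $\delta$, and $\tau=\tau(\sigma,\delta)=\theta_1\oplus\theta_2$.
Thus
\begin{equation}\label{factor}
\psi_1|_{I_K}=\theta_1\omega^{\delta^+},\qquad
\psi_2|_{I_K}=\theta_2\omega^{1-\delta^+}.
\end{equation}

\subsection{Extensions without poles}
Suppose that $\rbar$ is reducible. Put $\chi=\psi_1/\psi_2$ and
$|\delta|=\delta_1+\dots+\delta_d$. By \eqref{xrec}, $\chi$ is ramified. We
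use \eqref{tri} with $m=a+\delta b$ and $n=a+(1-\delta)b$. Sending $z$ to the
corresponding extension gives a linear surjection
$\F((u))^d\to H^1(G_{K_\infty},\chi)$. Let $L\subset H^1(G_K,\chi)$ be the
subspace of classes whose restriction to $G_{K_\infty}$ lies in the image of
$\F[[u]]^d$, for both choices of $\pi$.

\begin{lemma}\label{dim}
We have $\dim L\le|\delta|$.
\end{lemma}
\begin{proof}
Replacing $f_i$ by $f_i+g_ie_i$ changes $z$ to $z+Ag-g$, where
$(Ag)_i=\lambda_i\mu_i^{-1}u^{-s_ib_i}\varphi(g_{i-1})$. With $\xi=\ex{sb}$ we
have
$$\val(Ag)_i-\xi_i=p(\val g_{i-1}-\xi_{i-1}),$$
and $\delta_{i+1}-1<\xi_i<\delta_{i+1}$ by \eqref{xrec}. So if
$z_i\in u^{\delta_{i+1}}\F[[u]]$ for all $i$, then $g=\sum_{j\ge0}A^jz$
converges and splits the extension. The image of $\F[[u]]^d$ therefore has
dimension at most $|\delta|$.

A class which vanishes on $G_{K_\infty}$ is inflated from
$\Gal(K_\infty(\mu_{p^\infty})/K)$. This group is an extension of
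$\Z_p^\times$ by a closed subgroup of $\Z_p(1)$. As $\chi\ne1$,
inflation-restriction shows that the class is zero unless $\chi=\epsbar$, in
which case it is a multiple of the Kummer class of $\pi$. So we are done
unless $\chi=\epsbar$. In that case $\ex{s(b-s)}=\ex{sb-1}$ is integral, so
$b-s=p-1$ by Lemma \ref{series}, and $\delta=0$. Then $L$ vanishes on
$G_{K_\infty}$ for both choices of $\pi$. The two Kummer classes are linearly
independent, since $1+p$ is not a $p$-th power in $K$. Hence $L=0$.
\end{proof}

\begin{lemma}\label{bt}
If $\rbar$ has a lift of type $\tau$, then its class lies in $L$.
\end{lemma}
\begin{proof}
Take $\nu$, $\nu'$ and $z$ from Lemma \ref{lattice}. By \eqref{xrec},
\eqref{yform} and \eqref{yrec},
$$\|\psi_1[i]-\theta_2[i]-h/2\|=\|(x_i+y_i)/2\|\ge h.$$
As $\ex{\nu}_i\in[0,h]$, this excludes $\psi_1[i]-\ex{\nu}_i=\theta_2[i]$. So
\eqref{factor} gives $\ex{\nu}\equiv\ex{\delta^+}$ and
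$\ex{\nu'}\equiv\ex{1-\delta^+}$ modulo $\Z$. All these numbers lie in
$[0,h]$, so $\nu=\delta^+$ and $\nu'=1-\delta^+$. Finally
$\ex{sb-s^+}_i=s_{i+1}-\ex{s(p-b)}_i=s_{i+1}y_i$, so
$$\val z_i\ge s_{i+1}y_i-\delta_{i+1}\in\{y_i-1,\,-y_i\}.$$
Thus $\val z_i>-1$, and $z_i\in\F[[u]]$.
\end{proof}

\begin{lemma}\label{cris}
If $\rbar$ has a crystalline lift
$\bigl(\begin{smallmatrix}\widetilde\psi_1&*\\0&\widetilde\psi_2
\end{smallmatrix}\bigr)$, then its class lies in $L$.
\end{lemma}
\begin{proof}
Twisting does not change $z$, so we may assume that $a=0$. The Hodge--Tate
weights then lie in $[0,p-2]$. By \cite{fl} we have
$\rbar=\Hom_{\Fil,\varphi_\bullet}(N,A_{\mathrm{cris}}/p)$ for a
Fontaine--Laffaille module $N=\oplus N_i$ over $k\otimes\F$. It has a rank one
subobject with filtration jumps $n_i$, and the quotient has jumps $m_i$.
Choose bases $e'_i$, $f'_i$ adapted to the filtration, of degrees $n_i$,
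$m_i$, with $e'_i$ in the subobject. They identify $N$ with $\gr N$, so the
divided Frobenius maps give a semilinear bijection $\Phi:N\to N$ taking
$N_{i-1}$ to $N_i$. Let $u^H$ denote multiplication by $u^j$ in degree $j$. It
is well known that
\begin{equation}\label{flphi}
M(\rbar)\cong\bigl(N\otimes_kk((u)),\ \varphi=u^H\circ\Phi\bigr);
\end{equation}
see \cite{breuil99}, or \cite[\S2.2]{hlm}. In the basis
$e_{i-1}=\Phi^{-1}e'_i$, $f_{i-1}=\Phi^{-1}f'_i$, this module has the form
\eqref{tri} with all $z_i\in\F$, as required.

For convenience we recall why \eqref{flphi} holds. Let $R$ be the tilt of
$\bigO_{\mathbb{C}_p}$. For $j\le p-2$ the map $\varphi_j$ kills $\Fil^p$
modulo $p$, so $A_{\mathrm{cris}}/p$ may be replaced by
$A_{\mathrm{cris}}/(p,\Fil^p)=R/u^p$. There $\Fil^j$ is generated by $u^j$,
and $\varphi_j(u^j\alpha)=\alpha^p$ because $-\pi/p\equiv1\pmod p$. Thus
$\rbar|_{G_{K_\infty}}$ is the space of $k$-linear maps $X:N\to R/u^p$ such
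that $u^j$ divides $X(e)$ and $X(\Phi e)=(u^{-j}X(e))^p$ for $e$ of degree
$j$. Since $p(l-j)>l$ for $l\ge p$, successive approximation lifts each such
map uniquely to a solution with values in $R$. Finally $X\mapsto X\circ
u^{-H}$ identifies these solutions with the $\varphi$-equivariant maps from
the right side of \eqref{flphi} to $k((u))^{\mathrm{sep}}$.
\end{proof}

\subsection{Lifts}
We now allow $\rbar$ to be reducible or irreducible.

\begin{thm}\label{local}
We have $\sigma\in W(\rbar)$ if and only if $\rbar$ has a lift of type $\tau$.
In that case the lift can be chosen to be potentially ordinary if $\sigma$ is
ordinary, and not potentially ordinary otherwise.
\end{thm}
\begin{proof}
By \eqref{factor}, $\psi_1$ has a lift $\chi_1$ which is the product of a
finite order character extending $\theta_1$ and a crystalline character with
Hodge--Tate weights $\delta^+$. In the same way $\psi_2$ has a lift $\chi_2$
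built from $\theta_2$ and $1-\delta^+$. If $\rbar$ is irreducible, then
$\sigma\in W(\rbar)$ by definition, and $\Ind_{G_{K'}}^{G_K}\chi_1$ is a lift
of type $\tau$.

Suppose that $\rbar$ is reducible, and let $\widetilde\chi$ be either
$\widetilde\psi_1/\widetilde\psi_2$ or $\chi_1/\chi_2$. Its Hodge--Tate
weights are $sb$ or $s^+$, so exactly $|\delta|$ of them are positive. By
\cite[Corollary 3.8.4]{blochkato}, $H^1_f(G_K,E(\widetilde\chi))$ has
dimension $|\delta|$. Its preimage in $H^1(G_K,\bigO(\widetilde\chi))$ is
saturated of rank $|\delta|$, and $H^1(G_K,\bigO(\widetilde\chi))\otimes\F$
injects into $H^1(G_K,\chi)$. So the reduction of this preimage is a subspace
$L(\widetilde\chi)\subset H^1(G_K,\chi)$ of dimension at least $|\delta|$.

Classes in $L(\widetilde\psi_1/\widetilde\psi_2)$ have crystalline lifts as in
Definition \ref{defW}, and classes in $L(\chi_1/\chi_2)$ have lifts
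$\bigl(\begin{smallmatrix}\chi_1&*\\0&\chi_2\end{smallmatrix}\bigr)$ of type
$\tau$. By Lemmas \ref{cris} and \ref{bt} both subspaces lie in $L$, and by
Lemma \ref{dim} both equal $L$. Using Lemmas \ref{cris} and \ref{bt} once
more, we see that each of the two conditions in the theorem holds if and only
if the class of $\rbar$ lies in $L$.

Over $K'$, the lifts of type $\tau$ just constructed have constituents with
Hodge--Tate weights $\delta^+$ and $1-\delta^+$. So they are not potentially
ordinary unless $\delta$ is constant. If $\delta=1$ they are potentially
ordinary. If $\delta=0$, then $L=0$ and we take the potentially ordinary lift
$\chi_1\oplus\chi_2$.
\end{proof}

\section{Global results}\label{global}
\subsection{}
We return to $\rhobar:G_F\to\GL_2(\Fpbar)$, satisfying the hypotheses of the
theorem in the introduction, and prove the two parts of that theorem.

\begin{lemma}\label{adm}
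If $\rhobar$ is modular of a weakly regular weight $\otimes\sigma_v$, then
each $\sigma_v$ is admissible for $\rhobar|_{G_{F_v}}$.
\end{lemma}
\begin{proof}
For any profiles $\delta_v$ we have $\sigma_v\in\JH(\tau(\sigma_v,\delta_v))$
by Lemma \ref{jh}. Apply Theorem \ref{lifting}(1).
\end{proof}

\begin{thm}
Every regular weight $\sigma$ of which $\rhobar$ is modular lies in
$W(\rhobar)$.
\end{thm}
\begin{proof}
Each $\sigma_v$ is admissible by Lemma \ref{adm}. By Proposition \ref{test} it
is compatible with $\rhobar|_{G_{F_v}}$ via some $\delta_v$. Admissibility
provides a lift of type $\tau(\sigma_v,\delta_v)$, so
$\sigma_v\in W(\rhobar|_{G_{F_v}})$ by Theorem \ref{local}.
\end{proof}

\begin{thm}
Let $\sigma\in W(\rhobar)$ be partially ordinary of type $I$. Suppose that $I$
is empty, or that $\rhobar$ has a partially ordinary modular lift of type $I$.
Then $\rhobar$ is modular of weight $\sigma$.
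\end{thm}
\begin{proof}
Let $\sigma_v$ be compatible with $\rhobar|_{G_{F_v}}$ via $\delta_v$, and put
$\tau_v=\tau(\sigma_v,\delta_v)$. Theorem \ref{local} gives local lifts of
type $\tau_v$ which are potentially ordinary exactly for $v\in I$. By Theorem
\ref{lifting}(2), $\rhobar$ is modular of some weight $\otimes\sigma'_v$ with
$\sigma'_v\in\JH(\tau_v)$. The $\sigma'_v$ are weakly regular by Proposition
\ref{isolate}, and hence admissible by Lemma \ref{adm}. Proposition
\ref{isolate} now gives $\sigma'_v\cong\sigma_v$ for all $v$.
\end{proof}

\end{document}
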